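# Exact density profiles of a confined fluid in weak surface fields: the neutral wall and the merging of the two maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density profile of a two-dimensional lattice fluid that lacks particle–hole symmetry, confined between identical walls a distance $D$ apart, is determined exactly along the bulk coexistence line and its continuation above $T_c$. At one wall strength the fluid undergoes precisely the ordinary surface transition. For every other strength the profile is obtained in closed form, which also solves the Ising film with equal surface fields $h_1$. We prove that for $h_1>0$, at any temperature, the profile has either one central maximum or two symmetric maxima, and that these move monotonically towards the walls as $h_1$ increases. A single explicit integral decides which shape occurs. At bulk criticality the maxima merge when $D/l_1=x_c\approx1.58$, where $l_1$ is the length induced by the surface field and $x_c$ is the unique root of $\int_0^\infty\kappa\arctan[e^{-\kappa}(x-\kappa)/(x+\kappa)]\,d\kappa=0$. We also obtain the ordinary-to-normal crossover function for the midpoint density.

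## I. Introduction

A wall that favours one of two phases places a near-critical fluid in the normal surface universality class. The ordinary class requires that neither phase be favoured, which in a magnet is arranged by setting the surface field $h_1$ to zero [1]. Between these limits the field induces a length $l_1\sim h_1^{-\nu/\Delta_1^{ord}}$, and the critical order parameter rises with distance from the wall before it decays [2].

In a film of width $D$ each wall produces such a maximum. Maciołek, Ciach and Drzewiński [3] observed numerically that in the $d=2$ Ising film the two maxima merge when $l_1\sim D$. Maciołek, Evans and Wilding [4] then asked whether a fluid, which has no Ising symmetry, can behave in the same way. Their simulations and density functional calculations for a Lennard-Jones fluid revealed an approximately neutral wall strength. Slightly stronger walls gave two smooth maxima, which merged when the attraction or the width was reduced. They left open whether a fluid can be exactly neutral, and whether the maxima reflect surface criticality or the form of the wall potential.

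Later work has located the ordinary point within surface phase diagrams for wetting and drying [5] and has studied the crossover by simulation in $d=3$ [6]. In $d=2$ the crossover profile is known exactly for a single wall [7,8]. For films there are exact results for the free energy [9], the energy density [10] and the excitation spectrum [11]. The order parameter of a film can be written as a determinant or Pfaffian and evaluated numerically [12]. The closest precursor of our calculation is the Hankel determinant formula of Chelkak, Hongler and Mahfouf for a layered half-plane [13]. To our knowledge there is no exact result for the number of maxima in a film, for their motion, or for the point at which they merge, even in the Ising model.

Here we obtain these results for the Ising film and for an asymmetric lattice fluid. They concern the density on alternate layers, for any temperature and any $h_1>0$, with $D\ge8$ a multiple of four.

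1. The whole profile is given by the closed formula (4.2).
2. Its logarithmic curvature changes sign at most once between wall and midpoint. There is therefore one central maximum, or two maxima separated by a central minimum.
3. Increasing $h_1$ moves the maxima towards the walls and raises them relative to the centre.
4. The shape is decided by the integral (5.4), and the midpoint density is given by (5.8).

Section II collects the Ising results that we use. Section III introduces the fluid and identifies its neutral wall. Statements 1–3 are derived in Sec. IV and statement 4 in Sec. V. Section VI contains a discussion.

## II. Summary of results for Ising systems

### A. Semi-infinite lattice

Consider a square lattice whose diagonal rows, or layers, $z=0,1,2,\dots$ are parallel to the wall. The spins in layer $0$ are fixed at $+1$. Let $K_z>0$ be the coupling between layers $z-1$ and $z$, in units of $k_BT$. A spin in layer $1$ has two fixed neighbours and so feels a field $h_1=2K_1$.

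If all other couplings equal $K$, the bulk is critical at $\sinh2K=1$. The scaling form of the critical profile is then [7]

$$m(z)\propto h_1z^{3/8}e^{z/l_1}\,\mathsf K_0(z/l_1),\qquad l_1=h_1^{-2},\tag{2.1}$$

where $\mathsf K_0$ is the modified Bessel function. Its maximum lies at $z\approx0.34\,l_1$.

For arbitrary couplings define

$$t_{2j-1}=\tanh2K_{2j-1}\tanh2K_{2j},\qquad t_{2j}=(\cosh2K_{2j}\cosh2K_{2j+1})^{-1}.$$

Let $B$ be the lower bidiagonal matrix with $B_{jj}=t_{2j-1}$ and $B_{j+1,j}=t_{2j}$. Let $\nu$ be the spectral measure of $J=BB^T$ at the first basis vector, and write $H_j[\nu]=\det[\int\lambda^{p+q}d\nu]_{p,q=0}^{j-1}$. Theorem 1.1 of Ref. [13] states that, with $+$ boundary conditions at infinity, the magnetization in layer $z=2j$ is

$$m_j=\frac{H_j[\lambda^{1/2}\nu]}{\big(H_j[\nu]\,H_j[\lambda\nu]\big)^{1/2}}.\tag{2.2}$$

### B. Ising films

Put $D=2N$ with $N=2M\ge4$. Take $K_1=K_D=h_1/2$ and $K_z=K$ for $1<z<D$, and let all couplings beyond layer $D$ tend to infinity. By the Peierls argument layer $D$ freezes to $+1$. A film has a unique Gibbs state, so $m_j$ tends to the profile of the film $1\le z\le D-1$ with field $h_1$ at both surfaces.

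At the same time $t_{2N}\to0$, and the leading $N\times N$ block of $J$ decouples. Thus (2.2) holds for the film, for $1\le j\le N-1$, with

$$(t_1,\dots,t_{2N-1})=(\eta,b,a,b,\dots,a,b,\eta),$$
$$a=\tanh^22K,\qquad b=1-a,\qquad\eta=\tanh h_1\tanh2K.\tag{2.3}$$

Let $A$ be the symmetric tridiagonal $2N\times2N$ matrix with zero diagonal and off-diagonal elements $t_i$. Then $J$ is the restriction of $A^2$ to the odd sites. The eigenvalues of $A$ are $\pm E_p$, with $E_1>\dots>E_N>0$. These are the mode energies of the Ising chain with boundary fields [11].

The eigenvector belonging to $\pm E_p$ has mirror parity $\pm s_p$, where $s_p=(-1)^{p-1}$. We write

$$\lambda_p=E_p^2,\qquad P(\lambda)=\prod_p(\lambda-\lambda_p),$$

and note that $P'(\lambda_p)$ has the sign $s_p$.

## III. A lattice fluid in a slit pore

### A. The model

We use a decorated lattice gas of the kind introduced by Mermin [14]. Particles occupy the vertices of a square lattice (primary sites) and the midpoints of its bonds (secondary sites), at most one to a site. Particles on adjacent primary and secondary sites attract with energy $-\epsilon$.

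The slit contains the primary layers $z=1,\dots,D-1$ and the secondary sites between them. Each wall exerts a potential $-f\epsilon$ on the outermost layer, so $f$ measures the wall attraction relative to the fluid attraction, as in Ref. [4].

Set $\zeta^2=e^{\mu/k_BT}$ and $w=e^{\epsilon/k_BT}$, and write the primary occupation numbers as $n=(1+\sigma)/2$. Summing over a secondary site gives the factor $1+\zeta^2w^{n+n'}\propto\exp[K\sigma\sigma'+h_d(\sigma+\sigma')]$, with

$$e^{4K}=\frac{(1+\zeta^2)(1+\zeta^2w^2)}{(1+\zeta^2w)^2},\qquad e^{4h_d}=\frac{1+\zeta^2w^2}{1+\zeta^2}.\tag{3.1}$$

An interior spin has four bonds and feels the field $h=\ln\zeta+4h_d$. An outermost spin has two bonds and feels $h_1=\ln\zeta+2h_d+f\epsilon/2k_BT$.

We work on the line $h=0$, denoted $\mu=\mu_0(T)$. There $w^2=(1-\zeta+\zeta^2)/\zeta^3$, so $\zeta$ increases from $0$ to $1$ with $T$, and

$$e^{-2K}=\sin\Big[\arctan\zeta+\arcsin\sqrt{\zeta/(1+\zeta^2)}\Big].$$

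Hence $K$ decreases from $\infty$ to $0$. The line is the gas–liquid coexistence line up to the temperature $T_c$ at which $\sinh2K=1$, and continues analytically above it.

### B. The neutral wall

On this line

$$h_1=\frac{\epsilon}{2k_BT}\,[f-f_0(T)],\qquad f_0(T)=-\frac{\mu_0(T)}{2\epsilon}.\tag{3.2}$$

The primary density in layer $2j$ is $\rho_j=(1+m_j)/2$. At $f=f_0$ it equals $1/2$ for every $D$, and the primary sites form an Ising film with free surfaces. The wall is exactly neutral, and at $T_c$ the fluid undergoes the ordinary transition. The replacement $f\to2f_0-f$ reverses $m_j$, so from now on we take $f>f_0$.

The fluid itself is asymmetric. With $r_k=\zeta^2w^k/(1+\zeta^2w^k)$, the density on a secondary site is

$$\tfrac14\big[r_0+2r_1+r_2+(r_2-r_0)\langle\sigma+\sigma'\rangle+(r_0-2r_1+r_2)\langle\sigma\sigma'\rangle\big].\tag{3.3}$$

The last coefficient has the sign of $1-\zeta^2w$, which is positive on $h=0$. This admixture of the energy density is the origin of the singular coexistence diameter [14].

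## IV. Density profiles in the slit

### A. Closed form of the profile

Let $e_p$ be the normalized eigenvector of $A$ for $E_p$, and let $\Pi_t=\prod_it_i=\eta^2a^{N-2}b^{N-1}$. The corner element of $(E-A)^{-1}$ is $\Pi_t/P(E^2)$, and its residue at $E_p$ is $s_pe_p(1)^2$. The weight of $\nu$ at $\lambda_p$ is therefore

$$2e_p(1)^2=\frac{\Pi_t}{E_p|P'(\lambda_p)|}.\tag{4.1}$$

The factor $\lambda^{1/2}$ in (2.2) cancels $E_p$. The Cauchy–Binet formula then gives $H_j[\lambda^{1/2}\nu]=\Pi_t^{\,j}W_j$, with $W_j$ defined in (4.2) below.

A probability measure whose Jacobi matrix has off-diagonal elements $\alpha_i$ has $H_j=\prod_{i<j}\alpha_i^{2(j-i)}$. The measures $\nu$ and $\lambda\nu/\eta^2$ belong to $BB^T$ and $B^TB$, so

$$H_j[\nu]=(\eta/a)^{2(j-1)}(ab)^{j(j-1)},\qquad H_j[\lambda\nu]=\eta^{2j}(ab)^{j(j-1)}.$$

Substitution in (2.2) yields statement 1:

$$\boxed{\;2\rho_j-1=m_j=\frac{\eta}{a}\,(ab)^{j(N-j)}\,W_j,\qquad W_j=\sum_{|S|=j}\ \prod_{p\in S,\ q\notin S}\frac1{|\lambda_p-\lambda_q|}.\;}\tag{4.2}$$

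The sum runs over subsets $S$ of $\{1,\dots,N\}$.

To analyse (4.2) we use a classical result [15]. There is exactly one mirror-symmetric $N\times N$ Jacobi matrix $\tilde J$ with eigenvalues $\lambda_p$ and positive off-diagonal elements $c_j=c_{N-j}$. Its spectral weights are $\Pi_c/|P'(\lambda_p)|$, where $\Pi_c=\prod_jc_j$. Consequently $c_j^2=W_{j+1}W_{j-1}/W_j^2$, and

$$\frac{m_{j+1}m_{j-1}}{m_j^2}=\Big(\frac{c_j}{ab}\Big)^2,\qquad2\le j\le N-2.\tag{4.3}$$

Let $\phi_j(\lambda)$, of degree $j-1$, be the orthonormal polynomials of $\tilde J$, and put $j^*=N+1-j$. Mirror symmetry gives $\phi_{j^*}(\lambda_p)=s_p\phi_j(\lambda_p)$. The standard resolvent and Wronskian formulas become

$$(\lambda-\tilde J)^{-1}_{ij}=\frac{\Pi_c\,\phi_i\phi_{j^*}}{P}\quad(i\le j),\qquad c_j\big(\phi_{j+1}\phi_{j^*}-\phi_j\phi_{j^*-1}\big)=\frac P{\Pi_c}.\tag{4.4}$$

Below the spectrum we use the positive functions

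$$\psi_j(\omega)=(-1)^{j-1}\phi_j(-\omega^2),\qquad k_j=c_j\psi_j\psi_{j+1},\qquad v_j=\psi_{j^*}/\psi_j.$$

The second of Eqs. (4.4) shows that $v_j$ decreases strictly with $j$. Since $v_Mv_{M+1}=1$, it follows that $v_j>1$ for $j\le M$.

### B. A sum rule for the curvature

Let $d_n(E)$ be the determinant of the leading $n\times n$ block of $E-A$, so that $d_{n+1}=Ed_n-t_n^2d_{n-1}$. The characteristic polynomial of $A$ on mirror-even vectors is

$$Q(E)=\prod_p(E-s_pE_p)=d_N-b\,d_{N-1}.\tag{4.5}$$

Also $Q(-E)=d_N+b\,d_{N-1}$ and $Q(E)Q(-E)=P(E^2)$.

Away from the walls the recursion has an invariant. Define

$$I_j=E\big(d_{2j}^2+b^2d_{2j-1}^2\big)-(E^2+b^2-a^2)\,d_{2j}d_{2j-1}.$$

Direct substitution gives $I_{j+1}=a^2b^2I_j$ for $j<M$. It also gives $I_1=E\,g(-E^2)$, where

$$g(\omega^2)=\eta^2(\eta^2+b^2-a^2)-(a^2-\eta^2)\,\omega^2.\tag{4.6}$$

With $u(E)=(E+b)^2-a^2$, the value of $4bI_M$ can be written as

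$$u(E)Q(E)^2-u(-E)Q(-E)^2=4b(ab)^{N-2}E\,g(-E^2).\tag{4.7}$$

Now fix $1\le j\le M$, put $\lambda=E^2$, and define

$$X_\pm=(\phi_j\pm\phi_{j^*})(\phi_{j+1}\pm\phi_{j^*-1}),\qquad F(E)=\frac{u(E)Q(E)^2X_+-u(-E)Q(-E)^2X_-}{P^2}.$$

If $s_p=+1$, both $Q(E)^2$ and $X_-$ have double zeros at $E=E_p$. If $s_p=-1$, the same is true of $Q(-E)^2$ and $X_+$. Hence $F$ has no poles in $\mathrm{Re}\,E\ge0$.

By (4.7), the odd and even parts of $F$ are

$$F_o=4b(ab)^{N-2}E\,g(-E^2)\,\frac{X_++X_-}{2P^2},\qquad F_e=U\,\frac{X_+-X_-}{2P},$$

where $U=[u(E)Q(E)^2+u(-E)Q(-E)^2]/P$. At infinity $F_o=O(E^{-3})$.

Squaring $U$ and using (4.7) gives $U^2=4u(E)u(-E)+O(\lambda^{3-2N})$, and $u(E)u(-E)=(\lambda-a^2-b^2)^2-4a^2b^2$. From this and from (4.4),

$$U=2\Big[\lambda-a^2-b^2-\frac{2a^2b^2}\lambda+O(\lambda^{-2})\Big],\qquad\Pi_c\frac{X_+-X_-}{2P}=\frac1{c_j}+\frac{2c_j}{\lambda^2}+O(\lambda^{-3}).$$

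The coefficient of $1/\lambda$ in $F_e$ is thus $4(c_j^2-a^2b^2)/(c_j\Pi_c)$.

Integrate $EF(E)$ around a large half-disc in the right half-plane. The arc is a full circle in $\lambda$ and contributes $\pi i$ times this coefficient. The diameter contributes $2\int_0^\infty\omega F_o(i\omega)\,d\omega$. The total vanishes.

At $\lambda=-\omega^2$ we have $c_j(X_++X_-)/2=-R_j$, where $R_j=k_j+k_{N-j}>0$. We obtain

$$\boxed{\;\Delta_j\equiv c_j^2-a^2b^2=\frac{2b(ab)^{N-2}\Pi_c}{\pi}\int_0^\infty\frac{\omega^2\,g(\omega^2)\,R_j(\omega)}{P(-\omega^2)^2}\,d\omega.\;}\tag{4.8}$$

This resembles the trace formulas of inverse scattering theory [16]. Its usefulness here is that the only factor that can change sign, $g$, is linear in $\omega^2$.

### C. The number of maxima

Equations (4.3), (4.6) and (4.8) distinguish three regimes.

*Strong fields, $h_1\ge2K$.* Here $\eta\ge a$, so $g>0$ and $\ln m_j$ is convex. The profile decreases from each wall to the centre.

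*Weak fields below $T_c$, $\cosh h_1\le\sinh2K$.* Here $\eta^2\le a^2-b^2$, so $g<0$ and $\ln m_j$ is concave. There is one central maximum, however wide the slit.

*The remaining range.* Here $g$ changes from positive to negative at a single point $\omega_0$. At $T_c$ this range comprises all $0<h_1<2K$.

For the third regime we use the variation-diminishing argument of total positivity [17]. We first show that $R_j/R_{j+1}$ increases with $\omega$ for $1\le j<M$.

Let a dot denote $d/d\omega^2$, and put $\Lambda_i=\dot\psi_i/\psi_i$ and $S_i=\psi_1^2+\dots+\psi_i^2$. The Christoffel–Darboux identity reads $\Lambda_{i+1}-\Lambda_i=S_i/k_i>0$. It follows that

$$\dot k_i=2k_i\Lambda_i+S_i=2k_i\Lambda_{i+1}-S_i.$$

Put $n=N-j\ge j+2$. Use the first form for $k_{j+1}$ and $k_n$, and the second for $k_j$ and $k_{n-1}$. Then

$$\frac{\dot R_j}{R_j}-\frac{\dot R_{j+1}}{R_{j+1}}=2(\Lambda_n-\Lambda_{j+1})\Big(\frac{k_n}{R_j}-\frac{k_{n-1}}{R_{j+1}}\Big)+\frac{S_n-S_j}{R_j}+\frac{S_{n-1}-S_{j+1}}{R_{j+1}}.\tag{4.9}$$

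The second bracket is positive, because $k_n/k_j=v_jv_{j+1}$ exceeds $k_{n-1}/k_{j+1}=v_{j+1}v_{j+2}$. The first bracket and the second term are positive, and the last term is non-negative. This proves the claim.

Set $C=R_{j+1}(\omega_0)/R_j(\omega_0)>0$. Then $R_{j+1}-CR_j$ has the same sign as $g$ for every $\omega\ne\omega_0$, and (4.8) gives $\Delta_{j+1}>C\Delta_j$. Hence

$$\Delta_j\ge0\ \Longrightarrow\ \Delta_{j+1}>0\qquad(1\le j<M).\tag{4.10}$$

The curvature of $\ln m_j$ therefore changes sign at most once between wall and midpoint, and only from negative to positive.

Consider the slopes $\delta_j=\ln(m_{j+1}/m_j)$ for $j<M$. The difference $\delta_j-\delta_{j-1}$ has the sign of $\Delta_j$. By symmetry, $\delta_{M-1}$ has the sign of $-\Delta_M$.

- If $\Delta_M\le0$, the slopes decrease to a non-negative value. The profile has a single central maximum.
- If $\Delta_M>0$, the slopes first decrease and then increase, ending at a negative value. They change sign at most once. The profile has exactly one maximum in each half of the slit and a minimum at the centre.

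This is statement 2. We count equal adjacent values as one maximum, and for strong walls the maxima occupy the end points $j=1$ and $j=N-1$.

### D. Variation with the wall strength

By (4.2), $\delta_j$ depends on $\eta$ only through $\ln(W_{j+1}/W_j)$. The ratio $W_{j+1}/W_j$ is the minimum of $\sum_pq(\lambda_p)^2/|P'(\lambda_p)|$ over monic polynomials $q$ of degree $j$. The minimizer is proportional to $\phi_i$ with $i=j+1$.

Put $\pi_p=\Pi_c\phi_i(\lambda_p)^2/|P'(\lambda_p)|$. Since the minimum is stationary in $q$,

$$\frac{\partial}{\partial\lambda_p}\ln\frac{W_{j+1}}{W_j}=\frac{2\Pi_c\phi_i\phi_i'}{|P'|}\bigg|_{\lambda_p}-\sum_{l\ne p}\frac{\pi_p+\pi_l}{\lambda_p-\lambda_l}.$$

By (4.4), $\sum_l\pi_l/(\lambda-\lambda_l)=\Pi_c\phi_i\phi_{i^*}/P$. Comparing the regular parts at $\lambda_p$ shows that the sum over $l\neq p$ above equals $\Pi_c(\phi_i\phi_{i^*})'/P'$. Therefore

$$\frac{\partial}{\partial\lambda_p}\ln\frac{W_{j+1}}{W_j}=\Pi_c\frac{\phi_i'\phi_{i^*}-\phi_i\phi_{i^*}'}{P'}\bigg|_{\lambda_p}=\frac{\Pi_c}2s_pY(\lambda_p),\qquad Y=\frac{\phi_i^2-\phi_{i^*}^2}{P}.\tag{4.11}$$

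For $i\le M$, $Y$ is a polynomial of degree $N-2i$.

First-order perturbation theory gives $\partial E_p/\partial\eta=4e_p(1)e_p(2)=4E_pe_p(1)^2/\eta$. With (4.1) this becomes

$$\frac{\partial\lambda_p}{\partial\eta}=\frac{4\Pi_tE_p}{\eta|P'(\lambda_p)|}.$$

We combine this with (4.11), insert $E_p=\frac2\pi\int_0^\infty[1-\omega^2/(\lambda_p+\omega^2)]\,d\omega$, and sum over $p$ by partial fractions. The constant term drops out because $\deg Y\le N-2$. The result is

$$\frac{\partial\delta_j}{\partial\eta}=-\frac{4\Pi_c\Pi_t}{\pi\eta}\int_0^\infty\frac{\omega^2\,(\psi_{i^*}^2-\psi_i^2)}{P(-\omega^2)^2}\,d\omega<0\qquad(1\le j<M),\tag{4.12}$$

where the sign follows from $v_i>1$.

Every slope between wall and midpoint thus decreases strictly as $f$ increases. The maxima can move only towards the walls, and each ratio $m_j/m_M$ with $j<M$ increases. This is statement 3. In particular there is a unique $h_1^*(T,D)\in[0,2K)$ such that two maxima are present precisely when $h_1>h_1^*$.

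For weak fields at $T_c$ the maxima are detached from the walls. Indeed, at fixed $h_1$ the measure $\nu$, and hence each $m_j$, tends to its semi-infinite value as $D\to\infty$. By (2.1), a small enough field then places the maxima of all sufficiently wide slits beyond any prescribed distance from the walls. By (4.12) the same holds for all weaker fields.

## V. Behaviour at the midpoint

### A. Condition for the maxima to merge

The trace of $\tilde J$ multiplied by the mirror reflection gives $2c_M=\sum_ps_p\lambda_p$ [15]. To evaluate this sum we introduce the phase of $Q(i\omega)$,

$$\theta(\omega)=\sum_ps_p\arctan(E_p/\omega).$$

For real $E$ one has $\int_0^\infty[\omega\arctan(E/\omega)-E]\,d\omega=-\pi E|E|/4$. Also $\sum_ps_pE_p=b$, by (4.5). Hence

$$c_M=-\frac2\pi\int_0^\infty[\omega\theta(\omega)-b]\,d\omega.\tag{5.1}$$

Put $\hat d_n=i^{-n}d_n(i\omega)>0$. By (4.5), $\theta$ is the polar angle of the vector $(\hat d_N,b\hat d_{N-1})$, and it lies in $(0,\pi/2)$. The recursion gives

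$$\begin{pmatrix}\hat d_N\\ b\hat d_{N-1}\end{pmatrix}=\frac1{a^2}\begin{pmatrix}\omega^2+a^2&\omega b\\ \omega b&b^2\end{pmatrix}^{M}\begin{pmatrix}\eta^2\\ a\chi\omega\end{pmatrix},\qquad\chi=\frac{a^2-\eta^2}{ab}=\frac{\cosh^22K}{\cosh^2h_1}-1.$$

The matrix has eigenvalues $abe^{\pm\gamma}$, where $2ab\cosh\gamma=\omega^2+a^2+b^2$. Its leading eigenvector has polar angle $\theta_b$, with

$$\tan\theta_b=\frac{b-ae^{-\gamma}}\omega=\frac\omega{ae^\gamma-b},\qquad2\theta_b=\arctan\frac{b+a}\omega+\arctan\frac{b-a}\omega.\tag{5.2}$$

The initial vector has components $a^2\cos\theta_b(1-\chi e^{-\gamma})$ and $a^2\sin\theta_b(1-\chi e^{\gamma})$ along the two eigenvectors. Consequently $\theta=\theta_b-\arctan r$, where

$$r(\gamma)=e^{-(N+1/2)\gamma}\left[\frac{\sinh\frac12(\gamma+\tau)}{\sinh\frac12(\gamma-\tau)}\right]^{1/2}\frac{1-\chi e^{\gamma}}{1-\chi e^{-\gamma}}.\tag{5.3}$$

Here $\tau=\ln(b/a)=-2\ln\sinh2K$ is a reduced temperature, positive above $T_c$, and $\gamma>|\tau|$.

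By (5.2), the contribution of $\theta_b$ to (5.1) is $[(a+b)^2+(b-a)|b-a|]/4=ab\cosh\tau_+$, where $\tau_+=\max(\tau,0)$. Using (4.3) and $\omega\,d\omega=ab\sinh\gamma\,d\gamma$, we find

$$\boxed{\;\frac{m_{M\pm1}}{m_M}=\cosh\tau_++\frac2\pi\int_{|\tau|}^\infty\sinh\gamma\,\arctan r(\gamma)\,d\gamma.\;}\tag{5.4}$$

By Sec. IV C, the profile has two maxima if and only if this quantity exceeds unity.

For $T\le T_c$ there is also a single threshold in $D$. Only the third regime of Sec. IV C needs discussion, and there $\chi=e^{-\gamma_*}$ with $\gamma_*>|\tau|$. We claim that

$$\partial_N\arctan r=-\frac{\gamma r}{1+r^2}\ge-\gamma_*\arctan r.$$

For $\gamma<\gamma_*$ this is immediate, since $r>0$. For $\gamma>\gamma_*$, Eq. (5.3) gives $0<-r\le(\gamma-\gamma_*)/(\gamma+\gamma_*)$, so that $1+r^2\le\gamma/\gamma_*$, and the claim follows. Thus $e^{N\gamma_*}$ times the integral in (5.4) increases with $N$. Once two maxima have appeared they persist in all wider slits.

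### B. The scaling limit

Let $D\to\infty$ with $x=Dh_1^2=D/l_1$ and $y=N\tau$ fixed, and put $\kappa=N\gamma$. Then $N(1-\chi)\to x+y$. After multiplication by $N^2$, the integrand of (5.4) is bounded in the variable $\kappa$ by a constant times $\kappa e^{-\kappa/2}$, so the limit may be taken under the integral.

The scaled curvature $N^2(m_{M+1}-2m_M+m_{M-1})/m_M$, which is the lattice form of $D^2m''/m$, tends to

$$\mathcal C(x,y)=y_+^2+\frac4\pi\int_{|y|}^\infty\kappa\arctan\left[e^{-\kappa}\sqrt{\frac{\kappa+y}{\kappa-y}}\ \frac{x+y-\kappa}{x+y+\kappa}\right]d\kappa.\tag{5.5}$$

The curve $\mathcal C=0$ separates the two shapes throughout the critical region.

At the bulk critical point,

$$\mathcal C(x,0)=\frac4\pi\int_0^\infty\kappa\arctan\left[e^{-\kappa}\,\frac{x-\kappa}{x+\kappa}\right]d\kappa.\tag{5.6}$$

This increases strictly from $-\pi^2/8$ at $x=0$ to $\pi^2/8$ at $x=\infty$. The upper limit agrees with the conformal profile $m\propto[\sin(\pi z/D)]^{-1/8}$ of the normal transition [18].

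There is one root $x_c$, and by (4.12) $D\,h_1^*(T_c,D)^2\to x_c$. For the fluid, the maxima therefore merge at

$$f-f_0(T_c)\simeq\frac{2k_BT_c}\epsilon\Big(\frac{x_c}D\Big)^{1/2},\qquad x_c\approx1.58.\tag{5.7}$$

The numerical value can be checked by hand by expanding the arctangent. The first term of the integral is $2x-1+2x^2e^x\,\mathrm{Ei}(-x)$. At $x=1.58$ the series is $0.0057-0.0069+0.0015-0.0006+0.0003-\cdots$. Its sum vanishes to about $10^{-4}$, and its slope in $x$ is about $0.27$.

### C. The midpoint density

Since $\sum_p\lambda_p^n/P'(\lambda_p)=0$ for $n\le N-2$, modes of the two parities contribute equally to every moment entering the Hankel determinant $W_M$. We may therefore keep only the $M$ modes with $s_p=+1$ and double their weights. A single subset survives:

$$W_M=2^M\prod_{s_p=1,\ s_q=-1}|\lambda_p-\lambda_q|^{-1}.$$

Next, $Q(-E)=2b\,d_{N-1}(E)$ at the zeros of $Q$. Applying the recursion repeatedly to the resultant of $d_N$ and $d_{N-1}$ gives

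$$\prod_{p,q}|s_pE_p+s_qE_q|=(2b)^N\prod_{i<N}t_i^{2i}=\Big[2^M\frac\eta a(ab)^{M^2}\Big]^2.$$

Combining these two results with (4.2), we obtain

$$m_M=\prod_{p,q}(E_p+E_q)^{s_ps_q/2}=\exp\left\{-\frac1{4\pi^2}\iint_{\mathbb R^2}\left[\frac{\theta(\omega)-\theta(\omega')}{\omega-\omega'}\right]^2d\omega\,d\omega'\right\},\tag{5.8}$$

where $\theta$ is continued as an odd function.

To derive the second form, put $Z(t)=\sum_ps_pe^{-tE_p}$ and note that $Z(0)=0$. The Fourier transform of $\theta'$ is $-\pi Z(|t|)$, so by Parseval's theorem the double integral equals $2\pi^2\int_0^\infty Z^2\,dt/t$. Frullani's integral gives $\int_0^\infty Z^2\,dt/t=-\sum_{p,q}s_ps_q\ln(E_p+E_q)$.

At $T_c$ we change variables to $\kappa=2N\omega$, which leaves the form of (5.8) unaltered. In the scaling limit $\theta$ tends to the odd function

$$\vartheta_x(\kappa)=\frac\pi4-\arctan\Big[e^{-\kappa}\frac{x-\kappa}{x+\kappa}\Big]\qquad(\kappa>0).$$

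For the strong field $h_1=2K$ it tends to $\vartheta_\infty$.

By (5.3), both phases and their $\kappa$-derivatives are bounded uniformly in $N$. Their difference and its derivative are bounded by a constant times $(1+\kappa^2)^{-1}$. Dominated convergence then gives the crossover function

$$\frac{m_M(h_1)}{m_M(2K)}\to\mathcal M(x)=\exp\left\{-\frac1{4\pi^2}\iint\frac{[\vartheta_x(\kappa)-\vartheta_x(\kappa')]^2-[\vartheta_\infty(\kappa)-\vartheta_\infty(\kappa')]^2}{(\kappa-\kappa')^2}\,d\kappa\,d\kappa'\right\}.\tag{5.9}$$

The known exponents provide a check. A step of height $\alpha$ in the phase, sharp over a range of scales of ratio $L$, contributes $2\alpha^2\ln L$ to the double integral. For $h_1=2K$ there is a step $\pi/2$ with $L\sim D$, which gives the normal law $m_M\propto D^{-1/8}$. For $x\ll1$ there is a step $\pi$ with $L\sim1/x$. This gives $\mathcal M\propto x^{1/2}$, and hence the ordinary law $m_M\propto h_1D^{3/8}$.

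## VI. Discussion

The sequence of profiles found numerically in Refs. [3,4] has been established here exactly for an asymmetric fluid in two dimensions. At $f=f_0$ the wall is neutral. At $T_c$ a slightly stronger wall produces one central maximum. This splits in two at the strength (5.7), and the two maxima then move steadily towards the walls. No other shape occurs at any temperature. The estimate $l_1\sim D$ for the merging point becomes $D\approx1.58\,l_1$, more than twice the width $0.68\,l_1$ at which two independent single-wall maxima would meet.

The solution also bears on the questions left open in Ref. [4]. The wall potential of our model has no tail, so its detached maxima are a consequence of surface criticality alone. The proposed identification of $h_1$ with the deviation of $f$ from its neutral value is exact here. However, the neutral value depends on temperature, running from $2/3$ at $T=0$ to $1$ as $T\to\infty$, so one wall cannot be neutral at all temperatures. Equation (3.3) realizes the proposed mixing of the order parameter and energy profiles.

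The results have definite limits. They concern $d=2$, identical walls with a contact potential, the line $\mu=\mu_0(T)$, and the primary density on even layers. We expect $x_c$, $\mathcal C$ and $\mathcal M$ to be universal in the $d=2$ Ising class when $l_1$ is normalized as in (2.1), but we have not proved this. The three-dimensional Lennard-Jones fluid, and the origin of the maxima found in mean-field density functional theory, are not treated by this method.

## References

[1] K. Binder, in *Phase Transitions and Critical Phenomena*, edited by C. Domb and J. L. Lebowitz, Vol. 8 (Academic, 1983); H. W. Diehl, *ibid.*, Vol. 10 (1986).

[2] U. Ritschel and P. Czerner, Phys. Rev. Lett. **77**, 3645 (1996).

[3] A. Maciołek, A. Ciach and A. Drzewiński, Phys. Rev. E **60**, 2887 (1999).

[4] A. Maciołek, R. Evans and N. B. Wilding, J. Chem. Phys. **119**, 8663 (2003); arXiv:cond-mat/0306028.

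[5] R. Evans, M. C. Stewart and N. B. Wilding, Proc. Natl. Acad. Sci. USA **116**, 23901 (2019); A. O. Parry and A. Malijevský, Phys. Rev. Lett. **131**, 136201 (2023).

[6] M. Hasenbusch, Phys. Rev. B **83**, 134425 (2011); arXiv:1012.4986.

[7] R. Z. Bariev, Theor. Math. Phys. **77**, 1090 (1988); R. Chatterjee and A. Zamolodchikov, Mod. Phys. Lett. A **9**, 2227 (1994).

[8] R. Konik, A. LeClair and G. Mussardo, Int. J. Mod. Phys. A **11**, 2765 (1996); E. Sela and A. K. Mitchell, arXiv:1202.3458.

[9] H. Au-Yang and M. E. Fisher, Phys. Rev. B **21**, 3956 (1980).

[10] Z. Borjan, EPL **99**, 56004 (2012).

[11] M. Campostrini, A. Pelissetto and E. Vicari, J. Stat. Mech. P11015 (2015); arXiv:1507.08391.

[12] J. Stecki, A. Maciołek and K. Olaussen, Phys. Rev. B **49**, 1092 (1994); A. Maciołek and J. Stecki, Phys. Rev. B **54**, 1128 (1996).

[13] D. Chelkak, C. Hongler and R. Mahfouf, *Magnetization in the zig-zag layered Ising model and orthogonal polynomials*, arXiv:1904.09168.

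[14] N. D. Mermin, Phys. Rev. Lett. **26**, 957 (1971). For the decoration transformation see M. E. Fisher, Phys. Rev. **113**, 969 (1959).

[15] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978); V. X. Genest, S. Tsujimoto, L. Vinet and A. Zhedanov, arXiv:1605.00708. A related product identity for mirror-symmetric Jacobi matrices is given by S. B. Rutkevich, arXiv:1510.01860.

[16] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[17] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[18] T. W. Burkhardt and E. Eisenriegler, J. Phys. A **18**, L83 (1985).
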